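\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title{On the dfg/fsg decomposition in NIP theories\\ and open subgroups of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
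\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove a dfg/fsg decomposition for definably amenable groups in arbitrary NIP theories. It holds once the externally definable sets of a sufficiently saturated model are named: a strongly dependent group is definably amenable if and only if, in this expansion, it has a definable normal dfg subgroup with fsg quotient. For a general NIP group the subgroup is an intersection of definable ones.

Some expansion is unavoidable. We find a commutative group in a distal, dp-minimal theory which has no dfg/fsg decomposition, answering a question of Pillay and Yao in the negative.

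That group is a non-semialgebraic open subgroup of the plane over the algebraic $p$-adic numbers. We show that there are no such subgroups over $\Qp$, proving a conjecture which goes back to Pillay in 1989: every open subgroup of a $p$-adic algebraic group, and indeed of any group definable in $\Qp$, is semialgebraic.
\end{abstract}

\section{Introduction}

We first recall the notions involved and what is known about them, and then state our results.

Let $G$ be a group definable in an NIP theory $T$. It is \emph{definably amenable} if its definable subsets carry a left-invariant, finitely additive probability measure \cite{HPP}. There are two opposite reasons why this can happen. The group has \emph{fsg} if some global type on $G$ has all its left translates finitely satisfiable in one small model. It has \emph{dfg} if some global type on $G$ has all its left translates definable over one small model. The basic examples are compact groups and split solvable groups, respectively, over $\mathbb{R}$ or $\Qp$. A \emph{dfg/fsg decomposition} of $G$ is an exact sequence
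\[
1\to H\to G\to G/H\to 1
\]
in which $H$ is a definable normal subgroup with dfg and $G/H$ has fsg. A group with such a decomposition is definably amenable, and the problem is to what extent the converse holds.

Conversano and Pillay \cite{CP} proved the converse in o-minimal expansions of real closed fields. Pillay and Yao \cite[Question 1.19]{PY1} then asked if it holds in every distal theory. In $p$-adically closed fields it was proved for commutative groups by Johnson and Yao \cite{JY1}, and the general case is the subject of the paper \cite{PYZ} of Pillay, Yao and Zhang, which is our starting point. The arguments of \cite{CP,PYZ} go through the structure of semisimple groups. For this reason it is suggested in \cite{PYZ} that a decomposition theorem will be hard to obtain in the absence of definable fields.

Our first result is a decomposition theorem for all NIP theories. Its proof involves no fields and no algebraic groups. Recall that the \emph{Shelah expansion} $M^{\Sh}$ of a model $M$ has a predicate for each externally definable set. Its theory is again NIP, and is distal if $T$ is.

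\begin{thmA}[= Theorem \ref{thm-main}]
Let $T$ be NIP and let $G$ be a group definable in a $|T|^+$-saturated model $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is definably amenable.
\item[(ii)] In $\mathrm{Th}(M^{\Sh})$ there is a small downward directed family of definable normal subgroups $H_i$ of $G$ such that every $G/H_i$ has fsg, and $\bigcap_i H_i$ carries a left-invariant global definable type (so has dfg).
\end{enumerate}
If $G$ is strongly dependent, for instance of finite dp-rank, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $G$ has a dfg/fsg decomposition in $\mathrm{Th}(M^{\Sh})$.
\end{enumerate}
\end{thmA}

Thus definable amenability in NIP theories is always accounted for by dfg and fsg. Part (iii) applies to all groups interpretable in dp-minimal theories, including weakly o-minimal and P-minimal theories and algebraically closed valued fields.

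The subgroups are canonical. They are the externally definable normal subgroups containing $G^{00}$. The quotients $G(M)/H_i$ are compact groups, and their inverse limit is $G/G^{00}$. These are not in general the subgroups of \cite{CP,PYZ}, and Theorem A does not contain the results of those papers. For the circle group, for example, our dfg subgroup consists of the infinitesimals. One might hope to return to the original language in every distal theory, but this is impossible.

\begin{thmB}[= Theorem \ref{thm-example}]
There is a commutative group, definable in a distal and dp-minimal theory, which does not have fsg and has no nontrivial type-definable dfg subgroup. In particular, Question 1.19 of \cite{PY1} has a negative answer.
\end{thmB}

What fails in this example is the analogue of the Peterzil--Steinhorn theorem \cite{PS}. Say that a model $M_0$ has the \emph{Peterzil--Steinhorn property} if every definably amenable group interpretable over $M_0$ either has fsg or has an infinite dfg subgroup definable over $M_0$. Using Theorem A we show that, over suitable models, there is no other obstruction.

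\begin{thmC}[= Theorem \ref{thm-descent}]
Let $T$ be distal and strongly dependent, with definable choice, and let $M_0$ be a model over which all types are definable. Then all definably amenable groups over $M_0$ have dfg/fsg decompositions over $M_0$ if and only if $M_0$ has the Peterzil--Steinhorn property.
\end{thmC}

The group in Theorem B is an open subgroup of $(k^2,+)$, where $k$ is the field of algebraic $p$-adic numbers, and it is not definable in the field $k$. This brings us to a second problem discussed in \cite{PYZ}. Pillay \cite{P1} asked in 1989 whether every open subgroup of $\bG(\Qp)$, for $\bG$ an algebraic group over $\Qp$, is semialgebraic. The question reappears in \cite{OP}, as Problem 2.1 of \cite{P3}, and as Conjecture 1.2 of \cite{PYZ}. It was known for commutative and for reductive groups \cite{PY2}, the second case resting on a theorem of Tits published by Prasad \cite{Pr}. We prove it in general.

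\begin{thmD}[= Theorems \ref{thm-alg} and \ref{thm-nash}]
Every open subgroup of a group definable in the field $\Qp$ is definable. Moreover, if $\bG$ is a connected algebraic group over $\Qp$, then every open subgroup of $\bG(\Qp)$ is commensurable with $C\cdot\bN(\Qp)$, where $C$ is a compact open subgroup and $\bN$ is a connected normal linear algebraic subgroup of $\bG$.
\end{thmD}

Let us indicate the earlier ideas on which the proofs build. Hrushovski and Pillay \cite{HP} showed that $G^{00}$ is externally definable when $G$ is definably compact in an o-minimal theory, and studied $G/G^{00}$ inside the Shelah expansion. Walsberg \cite{W} studied the tameness of such quotients more generally. The combination of Haar measure on $G/G^{00}$ with the VC theorem comes from Chernikov and Simon \cite{CS2}; see also \cite{S1}. The type which witnesses dfg in Theorem A is the ``inverse'' of a strongly $f$-generic type, a construction found in \cite{CS1,S3}. In Theorem D, the passage to a cocompact solvable subgroup follows Johnson and Yao \cite{JY2}, and one-parameter subgroups are produced by a rescaling argument of the kind used by Benoist and Quint \cite{BQ}. No result of \cite{PYZ} is used in the proofs.

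\subsection*{Notation}

Throughout, $T$ is a complete NIP theory with monster model $\M$, and definable means definable with parameters. Imaginary sorts are allowed, except that a group ``definable in $\Qp$'' lives in a power of the field. Definable choice means that every definable surjection, in any sorts, has a definable section. Algebraic groups are written in bold and are defined over $\Qp$. A closed subgroup $B$ of a locally compact group $G$ is \emph{cocompact} if $G=\Omega B$ for some compact set $\Omega$. Our general reference for NIP is \cite{S4}.

\subsection*{Outline}

Section \ref{sec-prelim} collects the facts that we quote. In Section \ref{sec-quot} we show that quotients by externally definable normal subgroups containing $G^{00}$ have fsg, and prove a chain condition for these subgroups. Theorems A and C are proved in Section \ref{sec-dec}, and Theorem B in Section \ref{sec-ex}. Section \ref{sec-open} proves Theorem D and is independent of Sections \ref{sec-quot}--\ref{sec-ex}.

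\section{Preliminaries}\label{sec-prelim}

\subsection{Externally definable sets}

A set is \emph{externally definable} in $M\prec\M$ if it has the form $\varphi(M,b)$ with $b\in\M$.

\begin{fact}\label{fact-sh}
Let $M\models T$.
\begin{enumerate}
\item[(i)] The sets definable in $M^{\Sh}$ are exactly the externally definable sets of $M$, and $\mathrm{Th}(M^{\Sh})$ is NIP \cite{Sh}. Consequently all types over $M^{\Sh}$ are definable (see \cite{CPS}).
\item[(ii)] If $T$ is distal, so is $\mathrm{Th}(M^{\Sh})$ (see \cite{BK} and \cite[Section 1]{ACGZ}). The same holds for dp-minimality \cite[Observation 3.8]{OU}.
\item[(iii)] A dfg group defined over $M$ still has dfg in $\mathrm{Th}(M^{\Sh})$ \cite[Section 3]{CPS}.
\end{enumerate}
\end{fact}

An \emph{ict-pattern} of depth $n\leq\omega$ and width $m\leq\omega$ on a definable set $X$ consists of $n$ formulas $\varphi_i(x,y_i)$, each with $m$ parameters $b_{ij}$, such that for every choice of indices $\eta(i)$ there is $x\in X$ satisfying
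\[
\varphi_i(x,b_{ij})\iff j=\eta(i)\qquad\text{for all }i,j.
\]
We call $X$ \emph{strongly dependent} if it has no such pattern of depth and width $\omega$. If it has one of finite depth $n$ and width $\omega$, its dp-rank is at least $n$.

\subsection{Definably amenable groups}

Let $G$ be definable over a small model $M_0$. Its smallest type-definable subgroup of bounded index, $G^{00}$, is normal and type-definable over $M_0$. Elements with the same type over $M_0$ lie in the same coset of $G^{00}$. The quotient $G/G^{00}$ is a compact Hausdorff group. Definable subsets of $G$ have closed image in it, closed sets have preimages type-definable over $M_0$, and the image of $G(M_0)$ is dense. Also $(G^n)^{00}=(G^{00})^n$.

\begin{fact}[\cite{HP}; {\cite[Chapter 8]{S4}}]\label{fact-amen}
\leavevmode
\begin{enumerate}
\item[(i)] If $G$ is definably amenable, there is a global type on $G$ all of whose left translates are $M_0$-invariant. Its stabilizer is $G^{00}$. After translation, it concentrates on $G^{00}$.
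\item[(ii)] Groups with dfg or fsg are definably amenable. Definable amenability is preserved by quotients and extensions.
\item[(iii)] An fsg group has a unique left-invariant global Keisler measure.
\end{enumerate}
\end{fact}

In a distal theory, a group with both dfg and fsg is finite. Indeed, its dfg type is then generically stable, hence realized \cite{S2}, and it has boundedly many translates.

Let $q$ be a global type on $G$, definable over $M_0$. For a formula $\psi(x,y)$ put
\[
\Stab_\psi(q)=\{g\in G:\ \text{for all }h\in G\text{ and all }b,\ \ \psi(hx,b)\in q\iff\psi(hgx,b)\in q\}.
\]
This is an $M_0$-definable subgroup. The intersection of these subgroups is the stabilizer of $q$.

\begin{lemma}\label{lem-dfg}
If every $\Stab_\psi(q)$ has finite index in $G$, then $G$ has dfg.
\end{lemma}

\begin{proof}
The $\psi$-definition of $hq$ depends only on the coset $h\Stab_\psi(q)$. Each of the finitely many cosets has a point in $M_0$, so $hq$ is definable over $M_0$.
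\end{proof}

\subsection{Groups over $\Qp$}

A group definable in $\Qp$ is a $p$-adic Lie group with definable charts \cite{P2}, so its compact open subsets are definable. Definable subgroups are closed, and definable homomorphisms are continuous and open onto their images \cite{J}. A definable subgroup of $\bG(\Qp)$ is open in the group of $\Qp$-points of its Zariski closure. An open subgroup of $\bG(\Qp)$ is Zariski dense when $\bG$ is connected.

\begin{fact}\label{fact-alg}
\leavevmode
\begin{enumerate}
\item[(i)] A surjective homomorphism of algebraic groups is open on $\Qp$-points \cite[Chapter 3]{PR}.
\item[(ii)] A linear algebraic group $\bG$ has a subgroup $\bU\rtimes\bT$, with $\bU$ unipotent and $\bT$ a split torus, whose $\Qp$-points are cocompact in $\bG(\Qp)$ \cite[Theorem 3.1]{PR}.
\item[(iii)] If $\bS$ is almost $\Qp$-simple, every open subgroup of $\bS(\Qp)$ is compact or has finite index (\cite[Theorem (T)]{Pr} together with \cite{BT}).
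\item[(iv)] A connected algebraic group $\bG$ has a connected normal linear subgroup $\bG_{\mathrm{aff}}$ such that $\bG/\bG_{\mathrm{aff}}$ is an abelian variety and $\bG=\bG_{\mathrm{aff}}\cdot Z(\bG)$ \cite[Chapter 8]{Mi}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{JY2}]\label{fact-jy}
Let $G$ be a group definable in $\Qp$.
\begin{enumerate}
\item[(i)] The adjoint representation $\Ad:G\to\GL_n(\Qp)$ is definable, and its kernel is commutative-by-finite.
\item[(ii)] If $G$ is definably amenable, some definable subgroup of finite index has a definable homomorphism, with finite kernel, onto an open subgroup of a group $\bG(\Qp)$.
\end{enumerate}
\end{fact}

Part (ii) is Theorem 1.4 of \cite{JY2}. The homomorphism is constructed as in \cite[Section 4]{JY1}, where its definability is explicit.

\section{Externally definable subgroups containing $G^{00}$}\label{sec-quot}

Definable amenability is not assumed in this section.

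\begin{notation}\label{not}
Let $G$ be definable over $M_0$, and let $M\succ M_0$ be $(|M_0|+|T|)^+$-saturated. Put $K=G/G^{00}$ and let $\pi:G\to K$ be the projection. By saturation, $\pi(G(M))=K$. Let $\cH$ be the family of externally definable normal subgroups of $G(M)$ which contain $G^{00}(M)$. It is closed under finite intersections. Let $\M^*\succ M^{\Sh}$ be a monster model of $\mathrm{Th}(M^{\Sh})$.
\end{notation}

\subsection{The quotients have fsg}

We write $\mu$ for the completed Haar probability measure on any power of $K$.

\begin{lemma}\label{lem-meas}
Let $X\sq G(M)$ be externally definable and a union of cosets of $G^{00}(M)$, and let $S=\pi(X)$. There is no nonempty closed $Z\sq K$ in which both $Z\cap S$ and $Z\setminus S$ are dense. Hence $S$ is $\mu$-measurable. If $X$ is a subgroup, then $S$ is closed.
\end{lemma}

\begin{proof}
Write $X=\varphi(M,b)$. Put $S^1=S$, $S^0=K\setminus S$, $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. For $\sigma\in\{0,1\}^n$, consider the definable set
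\[
D_\sigma=\Big\{(x_1,\dots,x_n)\in G^n:\ \neg\exists y\bigwedge_{i\leq n}\varphi^{\sigma(i)}(x_i,y)\Big\}.
\]
Its image in $K^n$ is closed, and by saturation it equals the image of $D_\sigma(M)$. Let $O_\sigma$ be the complement of this image. Then $O_\sigma$ contains $\prod_iS^{\sigma(i)}$, because $y=b$ is a witness for every tuple from $M$ lying above this product.

Suppose $Z$ is as in the statement. Each $O_\sigma\cap Z^n$ is then open and dense in $Z^n$, so these finitely many sets have a common point. Any tuple above that point is shattered by $\varphi$. Since $n$ is arbitrary, this contradicts NIP.

For measurability, choose $\sigma$-compact sets $A^i\sq S^i$ of largest possible measure. Suppose $K\setminus(A^0\cup A^1)$ has positive measure. It then contains a compact set of positive measure; let $Z$ be the support of the restriction of $\mu$ to that set. A nonempty relatively open subset of $Z$ has positive measure, so by maximality it lies in neither $S^0$ nor $S^1$. This contradicts the first part.

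Finally, if $S$ is a subgroup which is not closed, then $S$ and any other coset of $S$ in its closure are both dense in that closure.
\end{proof}

So for $H\in\cH$, the group $G(M)/H=K/\pi(H)$ is compact Hausdorff, and $H$ is the set of $M$-points of a subgroup type-definable over $M_0$.

\begin{proposition}\label{prop-fsg}
For every $H\in\cH$, the group $C=G/H$ has fsg in $\mathrm{Th}(M^{\Sh})$.
\end{proposition}

\begin{proof}
Let $X\sq C(M)^n$ be definable in $M^{\Sh}$. By Fact \ref{fact-sh}(i) and Lemma \ref{lem-meas}, applied to $G^n$, its preimage in $K^n$ is measurable. We write $\mu(X)$ for the measure of this preimage.

\medskip
\noindent\emph{Claim.} Let $\mathcal F$ be a family of subsets of $C(M)$ uniformly definable in $M^{\Sh}$, and let $\varepsilon>0$. Some finite subset of $C(M)$ meets every member of $\mathcal F$ of measure at least $\varepsilon$.

\medskip
This is the $\varepsilon$-net theorem \cite{HW}. We repeat the argument to check that only definable sets need to be measured. Suppose the claim fails. Let $E_n$ be the set of $(x,y)\in C(M)^n\times C(M)^n$ such that some member of $\mathcal F$ contains no $x_i$ and contains $y_i$ for at least $\varepsilon n/2$ indices $i$. This set is definable in $M^{\Sh}$.

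Every tuple $x$ misses a member of $\mathcal F$ of measure at least $\varepsilon$. By Chebyshev's inequality, the fibre of $E_n$ over $x$ therefore has measure at least $1/2$ when $n\geq8/\varepsilon$. Fubini's theorem for Haar measures gives $\mu(E_n)\geq1/2$.

On the other hand, $\mathcal F$ has finite VC-dimension $d$. Fix $(x,y)$ and consider the $2^n$ ways of exchanging $x_i$ and $y_i$ for some of the indices $i$. The family has at most $(2n+1)^d$ traces on the $2n$ coordinates. If a trace witnesses membership in $E_n$ after an exchange, it determines that exchange at $\varepsilon n/2$ or more indices. Since exchanges preserve $\mu$, averaging gives $\mu(E_n)\leq(2n+1)^d2^{-\varepsilon n/2}$. For large $n$ this is a contradiction, and the claim is proved.

\medskip
Call a definable subset of $C(\M^*)$ \emph{thin} if one of its left translates misses $C(M)$. Suppose that $C(\M^*)$ is the union of thin sets $X_1,\dots,X_l$. Choose a family definable in $M^{\Sh}$ and closed under left translation, whose extension to $\M^*$ contains all the $X_i$. Let $F\sq C(M)$ be the finite set given by the Claim for $\varepsilon=1/l$. In $\M^*$, the group $C$ is covered by $l$ members of the family, each with a left translate missing $F$. This is a first-order statement, so it holds in $M^{\Sh}$. But there one of the $l$ sets has measure at least $1/l$, as do all its translates. This contradicts the choice of $F$.

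Hence some global type on $C$ contains no thin set. All its left translates are finitely satisfiable in $C(M)$.
\end{proof}

\subsection{A chain condition}

A dp-minimal group can have an infinite descending chain of externally definable subgroups with infinite indices: take convex subgroups of a divisible ordered abelian group. This cannot happen above $G^{00}$.

\begin{proposition}\label{prop-chain}
If $H_0>H_1>\dots>H_n$ belong to $\cH$ and all the indices $[H_{i-1}:H_i]$ are infinite, then $G$ has dp-rank at least $n$ in $T$. If $G$ is strongly dependent, there is $H\in\cH$ such that $H\cap H'$ has finite index in $H$ for every $H'\in\cH$.
\end{proposition}

\begin{proof}
For $i\geq 1$, choose a formula $\varphi_i(x,y_i)$, depending only on $H_i$, such that every coset of $H_i$ in $G(M)$ has the form $\varphi_i(M,b)$ with $b\in\M$. Fix $m<\omega$. We construct an ict-pattern of depth $n$ and width $m$ with these formulas.

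First note that for any neighbourhood $W$ of $1$ in $K$, the set $H_{i-1}\cap\pi^{-1}(W)$ meets infinitely many cosets of $H_i$. Indeed $\pi(H_{i-1})$ is compact, so finitely many translates of this set cover $H_{i-1}$.

By descending induction on $i=n,\dots,1$ we choose a finite set $A_i\sq H_{i-1}$ and a neighbourhood $W_i$ of $1$ in $K$. At stage $i$, let $A_i$ consist of $m$ elements, distinct modulo $H_i$, with $\pi(A_i)\sq W_l$ for all $l>i$. Put $N=m^{i-1}$, and let $\chi_i(u_1,\dots,u_N)$ be the formula over $M$ which says:
\begin{quote}
for each $a\in A_i$ there is $y$ such that, for all $j\leq N$ and all $(a_i,\dots,a_n)\in A_i\times\dots\times A_n$, the formula $\varphi_i(u_ja_i\cdots a_n,y)$ holds if and only if $a_i=a$.
\end{quote}
If all $u_j$ lie in $G^{00}(M)$, then $u_ja_i\cdots a_n\in a_iH_i$. So $\chi_i$ holds, with $y$ a parameter for the coset $aH_i$. By saturation of $M$, the formula $\chi_i$ holds on all of $(G^{00})^N$. The image of $\neg\chi_i$ in $K^N$ is thus a closed set which misses the identity. We may therefore choose $W_i$ so small that $\chi_i(u_1,\dots,u_N)$ holds whenever each $\pi(u_j)$ is a product of at most $n$ elements of $W_i$.

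When the construction is complete, $\chi_i$ holds of the $N$ products $a_1\cdots a_{i-1}$ with $a_l\in A_l$. So there are parameters $b_{i,a}$, for $a\in A_i$, such that
\[
\varphi_i(a_1\cdots a_n,\,b_{i,a})\iff a_i=a
\]
for all $(a_1,\dots,a_n)\in A_1\times\dots\times A_n$. This is the required pattern. Since $m$ is arbitrary, compactness gives the first assertion.

If there is no $H$ as in the second assertion, then $\cH$ contains an infinite descending chain with infinite indices. The formulas $\varphi_i$ do not depend on $n$ or $m$, so compactness gives an ict-pattern on $G$ of depth and width $\omega$.
\end{proof}

\section{The dfg/fsg decomposition}\label{sec-dec}

We keep Notation \ref{not}.

\subsection*{Existence in the Shelah expansion}

We need a type over $M^{\Sh}$ which is fixed by $G^{00}(M)$ and also concentrates on every member of $\cH$.

\begin{lemma}\label{lem-type}
Suppose $G$ is definably amenable. There is a complete type $q$ on $G$ over $M^{\Sh}$ which contains every externally definable superset of $G^{00}(M)$, and whose stabilizer in $G(M)$ is $G^{00}(M)$.
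\end{lemma}

\begin{proof}
By Fact \ref{fact-amen}(i) there is an $M_0$-invariant type $r$ over $\M$ which concentrates on $G^{00}$ and is fixed by $G^{00}$. For finite $A\sq M$, let $R_A$ be the set of realizations of $r|M_0A$ in $M$. These are nonempty subsets of $G^{00}(M)$, and they form a downward directed family.

Let $X=\varphi(M,b)\sq G(M)$. We claim that some $R_A$ is contained in $X$ or disjoint from $X$. Otherwise we could choose $a_n\in R_{\{a_0,\dots,a_{n-1}\}}$ for all $n<\omega$, with $a_n\in X$ exactly when $n$ is even. This is a Morley sequence of $r$ over $M_0$, so it is indiscernible, and $\varphi(x,b)$ alternates on it. That contradicts NIP.

By the claim and Fact \ref{fact-sh}(i), the externally definable subsets of $G(M)$ which contain some $R_A$ form a complete type $q$ over $M^{\Sh}$. It contains all externally definable supersets of $G^{00}(M)$, and it extends $r|M$.

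If $g\in G^{00}(M)$, then $gr=r$, so $gR_{A\cup\{g\}}\sq R_A$ for all $A$. Hence $gq=q$. Conversely, if $g\in G(M)$ fixes $q$, then it fixes $r|M$. This type concentrates on $G^{00}$, so $g\in G^{00}$.
\end{proof}

By Fact \ref{fact-sh}(i), $q$ is definable. We use the same letter for its definable extension to $\M^*$.

\begin{lemma}\label{lem-stab}
For every formula $\psi$ in the language of $M^{\Sh}$, the group $\Stab_\psi(q)$ contains $H(\M^*)$ for some $H\in\cH$. Moreover $\bigcap_{H\in\cH}H=G^{00}(M)$, and so $G/G^{00}=\varprojlim_{H\in\cH}G(M)/H$.
\end{lemma}

\begin{proof}
The group $\Stab_\psi(q)$ is definable in $M^{\Sh}$, and it contains $G^{00}(M)$ by Lemma \ref{lem-type}. Since $G^{00}(M)$ is normal, the intersection of the conjugates of $\Stab_\psi(q)$ has the same two properties. By Fact \ref{fact-sh}(i), its group of $M$-points belongs to $\cH$.

It follows that every element of $\bigcap_{H\in\cH}H$ fixes $q$, and so lies in $G^{00}(M)$. Thus the closed normal subgroups $\pi(H)$ of the compact group $K$ form a directed family with trivial intersection. This gives the last assertion.
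\end{proof}

\begin{theorem}\label{thm-main}
Let $G$ be a group definable in a $|T|^+$-saturated model $M$.
\begin{enumerate}
\item[(a)] If $G$ is definably amenable, then $G/H$ has fsg for every $H\in\cH$, and the group $H_\infty=\bigcap_{H\in\cH}H(\M^*)$ carries a left-invariant global definable type.
\item[(b)] If $G$ is also strongly dependent, then some $H\in\cH$ has dfg. So $G$ has a dfg/fsg decomposition in $\mathrm{Th}(M^{\Sh})$.
\item[(c)] Each of the conditions (ii) and (iii) of Theorem A implies that $G$ is definably amenable in $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $M_0\prec M$ of size at most $|T|$ over which $G$ is defined, so that Notation \ref{not} applies.

(a) The quotients have fsg by Proposition \ref{prop-fsg}. The type $q$ concentrates on $H_\infty$ by Lemma \ref{lem-type}, and is fixed by $H_\infty$ by Lemma \ref{lem-stab}.

(b) Let $H$ be given by Proposition \ref{prop-chain}. Then $q$ concentrates on $H$. By Lemma \ref{lem-stab}, $H\cap\Stab_\psi(q)$ has finite index in $H$ for every $\psi$. Apply Lemma \ref{lem-dfg} to the group $H$.

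(c) An invariant measure restricts to any reduct, so it suffices to show that $G$ is definably amenable in $\mathrm{Th}(M^{\Sh})$. Under (iii) this is Fact \ref{fact-amen}(ii).

Assume (ii), and let $s$ be the definable type fixed by $\bigcap_iH_i$. By compactness, each $\Stab_\psi(s)$ contains some $H_i$. So for each definable $X\sq G(\M^*)$, the definable set $X^\sharp=\{g\in G:X\in gs\}$ is a union of cosets of some $H_i$. Put $\nu(X)=\nu_i(X^\sharp/H_i)$, where $\nu_i$ is the invariant measure on $G/H_i$. By directedness and Fact \ref{fact-amen}(iii), this does not depend on $i$. The map $X\mapsto X^\sharp$ preserves Boolean operations and commutes with left translation. Hence $\nu$ is a left-invariant Keisler measure.
\end{proof}

\subsection*{Descent to the original language}

\begin{theorem}\label{thm-descent}
Let $T$ be distal and strongly dependent, with definable choice, and suppose that all types over $M_0$ are definable. Every definably amenable group $G$ over $M_0$ has an $M_0$-definable normal dfg subgroup $H_0$ such that $G/H_0$ has no infinite $M_0$-definable dfg subgroup.

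Consequently, all such $G$ have dfg/fsg decompositions over $M_0$ if and only if $M_0$ has the Peterzil--Steinhorn property.
\end{theorem}

\begin{proof}
Take $M$ as in Notation \ref{not}, $H$ as in Proposition \ref{prop-chain}, and $q$ as in Lemma \ref{lem-type}. The set $H\cap G(M_0)$ is externally definable in $M_0$, hence definable. Let $H_0$ be the normal subgroup of $G$ which it defines. Every $M_0$-definable set containing $H$ contains $H_0(M_0)$, and so contains $H_0$. As $H$ is type-definable over $M_0$, we get $H_0(M)\leq H$.

We show that $H_0$ has dfg. Restrict $q$ to the original language and to $M_0$, and let $q_0$ be the global definable extension of this restriction. For each formula $\psi$ over $M_0$, the group $\Stab_\psi(q_0)$ contains $\Stab_\psi(q)\cap G(M_0)$. By Lemma \ref{lem-stab} and the choice of $H$, it therefore meets $H_0$ in a subgroup of finite index.

Let $t$ be an $M_0$-definable section of $G\to G/H_0$, and put $\rho(x)=x\,t(xH_0)^{-1}$. Then $\rho$ maps $G$ to $H_0$, and $\rho(hx)=h\rho(x)$ for $h\in H_0$. Given $\psi$, let $\psi'(x,y)$ be $\psi(\rho(x),y)$. The subgroup $\Stab_\psi(\rho(q_0))$ of $H_0$ contains $H_0\cap\Stab_{\psi'}(q_0)$, so it has finite index. By Lemma \ref{lem-dfg}, $H_0$ has dfg.

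Now let $D\leq G/H_0$ be an $M_0$-definable dfg subgroup, and put $E=D(M)\cap(H/H_0(M))$. This is an externally definable normal subgroup of $D(M)$. It is also the set of $M$-points of a type-definable subgroup of bounded index, so it contains $D^{00}(M)$. In the distal theory $\mathrm{Th}(M^{\Sh})$, the group $D/E$ has fsg by Proposition \ref{prop-fsg}. It has dfg by Fact \ref{fact-sh}(iii), since dfg passes to quotients. So $D/E$ is finite. By the definition of $H_0$, the intersection $E\cap D(M_0)$ is trivial. Hence $D$ is finite.

If $M_0$ has the Peterzil--Steinhorn property, it follows that $G/H_0$ has fsg. Conversely, if a group without fsg has a dfg/fsg decomposition, its dfg subgroup must be infinite, since fsg is preserved by extensions \cite{HPP}.
\end{proof}

\begin{remark}
An o-minimal expansion of the real field satisfies these hypotheses, the definability of types being the Marker--Steinhorn theorem \cite{MS}. It has the Peterzil--Steinhorn property by \cite{PS,HPP}. So Theorem \ref{thm-descent} gives another proof of the decomposition of \cite{CP} for groups defined over the reals.
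\end{remark}

\section{A distal group with no decomposition}\label{sec-ex}

Let $k$ be the field of elements of $\Qp$ which are algebraic over $\mathbb Q$. It is a dense elementary subfield of $\Qp$, with value group $\Z$. The theory of $\Qp$ is dp-minimal \cite{DGL} and distal \cite{S2}. By Fact \ref{fact-sh}(ii), so is $\mathrm{Th}(k^{\Sh})$. Fix $\alpha\in\Qp\setminus k$ and put
\[
G=\{(x,y)\in k^2:\ y-\alpha x\in\Zp\}.
\]
This is an open subgroup of $(k^2,+)$, definable in $k^{\Sh}$. It is commutative, hence definably amenable.

\begin{theorem}\label{thm-example}
In $\mathrm{Th}(k^{\Sh})$, the group $G$ does not have fsg, and it has no nontrivial type-definable dfg subgroup. In particular it has no dfg/fsg decomposition.
\end{theorem}

\begin{proof}
Work in a monster model of $\mathrm{Th}(k^{\Sh})$, with valuation $v$ and value group $\Gamma$.

Suppose that all translates of a global type $r$ on $G$ are finitely satisfiable in a small model $M$. Since $k$ is dense in $\Qp$, the projection of $G$ to the first coordinate is onto. Choose $g=(a,b)\in G$ with $v(a)<\Gamma(M)$. The subgroup $X=\{(x,y)\in G:v(x)>v(a)\}$ contains $G(M)$, so it belongs to both $r$ and $g+r$. Then $g+r$ contains the disjoint sets $X$ and $g+X$, which is absurd. So $G$ does not have fsg.

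For $\gamma\in\Gamma_{\geq0}$ put $G_\gamma=tG$, where $t$ is any element of valuation $\gamma$. In the standard model, $G_n$ is given by $v(y-\alpha x)\geq n$. The map $(x,y)\mapsto y-\alpha x$ embeds $G(k)$ in $\Zp$, because $\alpha\notin k$, and its image contains $\Z$. So the following first-order statements hold in $k^{\Sh}$, and hence in the monster model:
\begin{enumerate}
\item[(1)] $G_0=G$, and $[G_\gamma:G_{\gamma+1}]=p$ for every $\gamma\geq0$;
\item[(2)] $\bigcap_{\gamma\geq0}G_\gamma=\{0\}$;
\item[(3)] a definable subset of $\Gamma_{\geq0}$ which contains $0$ and is closed under successor is all of $\Gamma_{\geq0}$.
\end{enumerate}
Here (3) is a scheme, and it allows parameters.

Let $r$ be any global definable type on $G$. The set of $\gamma\geq0$ such that $r$ concentrates on a coset of $G_\gamma$ is definable. By (1) and (3) it is all of $\Gamma_{\geq0}$. So if $g+r=r$, then $g$ lies in every $G_\gamma$, and $g=0$ by (2). Thus distinct elements of $G$ give distinct translates of $r$.

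Suppose now that $r$ witnesses dfg for a type-definable subgroup $H$. There are only boundedly many types definable over a given small model, so $H$ is bounded. A bounded type-definable set is finite, and $G$ is torsion-free. Hence $H$ is trivial.
\end{proof}

\begin{remark}\label{rem-k}
The theory in this example is itself that of a Shelah expansion, so the saturation hypothesis in Theorem A cannot be dropped. The proof works in any expansion of the field $k$ in which $G$ is definable. Commutative groups definable in $p$-adically closed fields do have decompositions \cite{JY1}, so $G$ is not semialgebraic. Thus Theorem D fails over the $p$-adically closed field $k$.
\end{remark}

\section{Open subgroups of $p$-adic groups}\label{sec-open}

We will show that an open subgroup is the product of a compact set and a definable set. We begin with three observations on compactness, the first of which is from \cite{JY2}.

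\begin{lemma}\label{lem-cpt}
Let $G$ be a group definable in $\Qp$ and let $H$ be an open subgroup.
\begin{enumerate}
\item[(i)] If $B$ is a closed cocompact subgroup of $G$, then $H\cap B$ is cocompact in $H$.
\item[(ii)] Suppose $G=\bG(\Qp)$, and let $f:\bG\to\bG'$ be a homomorphism of algebraic groups. If $f(H)$ is relatively compact, then $H\cap\ker f$ is cocompact in $H$.
\item[(iii)] Suppose $G=\bG(\Qp)$ with $\bG$ linear, and let $\bN$ be a normal algebraic subgroup. If $H\cap\bN(\Qp)$ is compact, then $H$ has relatively compact image in $\GL(\Lie\bN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The orbits of $H$ on the compact space $G/B$ are open, hence closed. The orbit of the base point is homeomorphic to $H/(H\cap B)$.

(ii) By Fact \ref{fact-alg}(i), $f(H)$ is open in the group of $\Qp$-points of $f(\bG)$, and is homeomorphic to $H/(H\cap\ker f)$. An open subgroup is closed, so $f(H)$ is compact.

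(iii) Put $C=H\cap\bN(\Qp)$. Choose $n\geq1$ such that the logarithm series converges at $c^n$ for all $c\in C$. Then $\{\log(c^n):c\in C\}$ is a compact neighbourhood of $0$ in $\Lie\bN$, and it is invariant under conjugation by $H$.
\end{proof}

\subsection*{Algebraic groups}

Let $\bG$ be connected and let $H\leq\bG(\Qp)$ be open. We say that $H$ \emph{absorbs} an algebraic subgroup $\bN$ if $\bN$ is connected, linear and normal in $\bG$, and $H\cap\bN(\Qp)$ has finite index in $\bN(\Qp)$.

\begin{lemma}\label{lem-unip}
Let $\bR$ be a normal unipotent subgroup of $\bG$. If $H\cap\bR(\Qp)$ is not compact, then $H$ absorbs a nontrivial subgroup.
\end{lemma}

\begin{proof}
Let $1=\bR_0\leq\bR_1\leq\cdots$ be the upper central series of $\bR$, and let $j$ be least such that $H\cap\bR_j(\Qp)$ is not compact. The set $\Lambda=\log(H\cap\bR_j(\Qp))$ is closed and unbounded in $\Lie\bR_j$. It is stable under multiplication by $\Z$, and hence by $\Zp$.

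Fix a norm with values in $|\Qp|$. Take $X_n\in\Lambda$ with $\|X_n\|\to\infty$, and scalars $t_n\to0$ with $\|t_nX_n\|=1$. Passing to a subsequence, we may assume that $t_nX_n$ converges to some $X\neq0$. For each $t\in\Qp$ we have $tt_n\in\Zp$ for large $n$, so $tX\in\Lambda$. Thus $\exp(\Qp X)\leq H$.

Suppose $X$ is not central in $\Lie\bR$. Since $H\cap\bR(\Qp)$ is Zariski dense in $\bR$, it contains an element $h$ which does not centralize $\exp(\Qp X)$. Then $t\mapsto\log[h,\exp(tX)]$ is a nonconstant polynomial map, so it is unbounded. Its values lie in $\log(H\cap\bR_{j-1}(\Qp))$, contradicting the choice of $j$.

So $H$ contains a line in the vector group $\bR_1(\Qp)$. The sum of all such lines is a nonzero subspace contained in $H$. It is normalized by $H$, which acts linearly on $\bR_1(\Qp)$. As $H$ is Zariski dense, the corresponding algebraic subgroup is normal in $\bG$, and so is absorbed.
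\end{proof}

\begin{lemma}\label{lem-torus}
Let $\bZ$ be a central torus of $\bG$. If $H\cap\bZ(\Qp)$ is not compact, then $H$ absorbs a nontrivial subgroup.
\end{lemma}

\begin{proof}
Let $Z_c$ be the maximal compact subgroup of $\bZ(\Qp)$. The quotient $\bZ(\Qp)/Z_c$ is free abelian. The classes of the elements $\lambda(p)$, for $\lambda$ a cocharacter of $\bZ$ over $\Qp$, form a subgroup of finite index in it. So $H$ contains an element $c\lambda(p)$ with $c\in Z_c$ and $\lambda$ nontrivial.

Since $H\cap Z_c$ has finite index in $Z_c$, we have $c^n\in H$ for some $n\geq1$, and so $\lambda(p^n)\in H$. Then $\lambda^{-1}(H)$ is an open subgroup of $\Qp^\times$ containing $p^n$, and so has finite index. The image of $\lambda$ is a one-dimensional split torus, and $\lambda(\Qp^\times)$ has finite index in its group of $\Qp$-points. Hence $H$ absorbs this torus.
\end{proof}

\begin{proposition}\label{prop-compact}
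If $H$ absorbs no nontrivial subgroup, then $H$ is compact.
\end{proposition}

\begin{proof}
By Fact \ref{fact-alg}(iv) and Lemma \ref{lem-cpt}(ii), the group $H\cap\bG_{\mathrm{aff}}(\Qp)$ is cocompact in $H$, and normal subgroups of $\bG_{\mathrm{aff}}$ are normal in $\bG$. So we may assume that $\bG$ is linear.

Take a Levi decomposition $\bG=\bR\rtimes\bL$, with $\bR$ unipotent and $\bL$ reductive. Let $\bL_0$ be the identity component of the centralizer of $\bR$ in $\bL$. It is normal in $\bL$ and commutes with $\bR$, so it is a normal reductive subgroup of $\bG$. Let $\bZ$ be its connected centre and $\bS_1,\dots,\bS_l$ its almost $\Qp$-simple factors. Since $\bG$ is connected, each $\bS_i$ is normal in $\bG$ and the torus $\bZ$ is central.

By Lemma \ref{lem-unip}, Lemma \ref{lem-torus} and Fact \ref{fact-alg}(iii), the intersections of $H$ with $\bR(\Qp)$, with $\bZ(\Qp)$ and with each $\bS_i(\Qp)$ are compact.

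Let $V$ be the direct sum of the successive quotients of the lower central series of $\Lie\bR$. Consider the representation of $\bG$ on
\[
W=V\oplus\Lie\bS_1\oplus\dots\oplus\Lie\bS_l.
\]
By Lemma \ref{lem-cpt}(iii), the image of $H$ in $\GL(W)$ is relatively compact. The group $\bR$ acts trivially on $W$. By complete reducibility, $V\cong\Lie\bR$ as an $\bL$-module, so the identity component of the kernel of $\bL$ on $V$ is $\bL_0$. Hence the identity component of the kernel of $\bG$ on $W$ is $\bR\times\bZ$. By Lemma \ref{lem-cpt}(ii), the group
\[
H_1=H\cap(\bR(\Qp)\times\bZ(\Qp))
\]
is cocompact in $H$.

Let $(u,z)\in H_1$. As $u$ is unipotent, $u^{p^n}\to1$, so $u^{p^n}\in H$ for some $n$. Then $z^{p^n}$ lies in the compact group $H\cap\bZ(\Qp)$, and so $z$ lies in the maximal compact subgroup of $\bZ(\Qp)$. Now apply Lemma \ref{lem-cpt}(ii) to the projection $\bR\times\bZ\to\bZ$. It shows that the compact group $H\cap\bR(\Qp)$ is cocompact in $H_1$. So $H_1$ and $H$ are compact.
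\end{proof}

\begin{theorem}\label{thm-alg}
Let $\bG$ be an algebraic group over $\Qp$ and let $H\leq\bG(\Qp)$ be open.
\begin{enumerate}
\item[(i)] If $\bG$ is connected, it has a connected normal linear subgroup $\bN$ such that $H$ is commensurable with $C\cdot\bN(\Qp)$ for every compact open subgroup $C$.
\item[(ii)] There are a subgroup $\bU\rtimes\bT$ of $\bG$, with $\bU$ unipotent and $\bT$ a split torus, and an integer $n\geq1$, such that $\{t^n:t\in\bT(\Qp)\}\cdot\bU(\Qp)$ is a cocompact subgroup of $H$.
\item[(iii)] $H$ is semialgebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $H$ by a subgroup of finite index, we may assume that $\bG$ is connected. Let $\bN$ be an absorbed subgroup of maximal dimension. Then $H$ has finite index in $H\bN(\Qp)$.

Let $\bar H$ be the image of $H$ in $(\bG/\bN)(\Qp)$, which is open. Suppose that $\bar H$ absorbs $\bN'/\bN$. Then $\bN'(\Qp)\cap H\bN(\Qp)$ has finite index in $\bN'(\Qp)$, so $H$ absorbs $\bN'$, and $\bN'=\bN$. By Proposition \ref{prop-compact}, $\bar H$ is compact. By Lemma \ref{lem-cpt}(ii), $H\cap\bN(\Qp)$ is cocompact in $H$.

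If $C\leq H$ is compact and open, then $C\cdot(H\cap\bN(\Qp))$ has finite index in both $H$ and $C\cdot\bN(\Qp)$. All compact open subgroups are commensurable, so (i) follows.

Choose $\bU\rtimes\bT\leq\bN$ by Fact \ref{fact-alg}(ii). Since $H\cap\bN(\Qp)$ has finite index in $\bN(\Qp)$, it contains all $n$th powers from $\bN(\Qp)$, for some $n$. The group $\bU(\Qp)$ is divisible, and the $n$th powers have finite index in $\bT(\Qp)$. This gives (ii).

By (ii) we have $H=\Omega D$ with $D$ semialgebraic and $\Omega\sq H$ compact. As $H$ is open, we may enlarge $\Omega$ to a compact open subset of $H$, which is semialgebraic. This proves (iii).
\end{proof}

\subsection*{Definable groups}

\begin{theorem}\label{thm-nash}
Let $G$ be a group definable in $\Qp$. Every open subgroup $H$ of $G$ is definable.
\end{theorem}

\begin{proof}
The group $\Ad(G)$ is open in the group of $\Qp$-points of its Zariski closure. By Fact \ref{fact-alg}(ii) and Lemma \ref{lem-cpt}(i), it has a definable solvable cocompact subgroup. Let $B$ be the preimage of this subgroup in $G$. Then $B$ is definable and cocompact. By Fact \ref{fact-jy}(i) it is amenable as an abstract group, hence definably amenable. By Fact \ref{fact-jy}(ii), after replacing $B$ by a definable subgroup of finite index, there is a definable homomorphism $f:B\to\bG(\Qp)$ with finite kernel and open image.

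Put $H_1=H\cap B$. It is cocompact in $H$ by Lemma \ref{lem-cpt}(i). Apply Theorem \ref{thm-alg}(ii) to the open subgroup $f(H_1)$. We obtain a cocompact subgroup $AU$ of $f(H_1)$, where $U=\bU(\Qp)$ and $A$ is the group of $n$th powers in $\bT(\Qp)$.

The group $H_1$ has finite index in $f^{-1}(f(H_1))$, so it contains all $m$th powers from that group, for some $m\geq1$. Therefore the definable set
\[
D=\{a^mu^m:\ a\in f^{-1}(A),\ u\in f^{-1}(U)\}
\]
is contained in $H_1$. Its image $f(D)$ is a subgroup of finite index in $AU$, so it is cocompact in $f(H_1)$. Since $f$ is open and has finite kernel, $H_1=\Omega_1D$ for some compact $\Omega_1\sq H_1$. Hence $H=\Omega D$ for some compact $\Omega\sq H$. As before, we may take $\Omega$ to be open, and so definable.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item[(i)] A subgroup of $\bG(\Qp)$ is semialgebraic if and only if it is open in the group of $\Qp$-points of its Zariski closure.
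\item[(ii)] In a group definable in $\Qp$, every abstract subgroup of finite index is definable. So is the subgroup generated by any set with nonempty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{thm-alg} applied to the Zariski closure. For (ii), a subgroup of finite index contains all $m$th powers for some $m\geq1$, and these form a neighbourhood of the identity. So both kinds of subgroup are open, and Theorem \ref{thm-nash} applies.
\end{proof}

\end{document}
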